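\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
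\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Mixing by an unforced Euler flow]{Stretched exponential mixing by an unforced Euler flow on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q31, 76F25, 76B47, 37A25}
\keywords{Euler equation, passive scalar, mixing, chaotic advection, vortex dipole, Darwin drift, random shears}

\begin{abstract}
We construct a smooth finite energy solution of the unforced incompressible Euler equation on the flat cylinder which mixes passive scalars faster than every power of time. All the Sobolev norms of its velocity are bounded uniformly in time. Consider any Lipschitz scalar which is supported in a given strip and satisfies a cancellation condition in the periodic variable. At all large times, its $H^{-1}$ norm is at most of order $\exp(-ct^{1/3})$ in an expanding region, and this region retains all the fluid of the strip except for a set of prescribed small area. If the velocity is only required to be bounded, with bounded derivatives, and to vanish at infinity, every exponent below $1/2$ is reached. The solution is an infinite train of distant vortex dipoles which wind around the cylinder in two alternating directions. Each dipole shears the fluid through which it passes, and the composition of these shears is mixing.
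\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Passive scalars in an ideal fluid}

Let $\T=\R/2\pi\Z$, and let $\cC=\R\times\T$ be the flat cylinder. This paper is concerned with the incompressible Euler equation
\be\label{euler}
\pa_tu+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0,\qquad (t,x)\in\R_+\times\cC,
\ee
and with the passive scalars carried by its solutions:
\be\label{scalar}
\pa_t\theta+u\cdot\nabla\theta=0,\qquad \theta(0)=\theta_0.
\ee
The flow preserves area, so that the $L^2$ norm of $\theta$ is constant. Mixing is the transfer of this norm to high frequencies, and it is measured by the decay of the $H^{-1}$ norm, see the survey \cite{CCIM}. If $\nabla u$ is bounded, then $\|\theta(t)\|_{H^1}$ grows at most exponentially, and the inequality $\|\theta\|_{L^2}^2\le\|\theta\|_{H^1}\|\theta\|_{H^{-1}}$ shows that mixing is at most exponential. We ask how fast an ideal fluid can mix when it is left to itself, that is, when the only thing one can choose is its initial velocity.

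\subsection{Rates of mixing}

The exponential lower bound extends to velocities with $\nabla u$ bounded in $L^r$, $r>1$, by the work of Crippa and De Lellis \cite{CDL}. For Euler flows on the torus, see Wirosoetisno \cite{Wir}. The known upper bounds depend very much on the freedom one has in choosing the velocity.

\medskip
\noindent{\it Prescribed velocities}. Exponentially mixing vector fields were constructed in \cite{ACM,YZ,EZ}. Blumenthal, Coti Zelati and Gvalani \cite{BCG} proved that the alternating sine shears with random phases proposed by Pierrehumbert \cite{Pie} mix exponentially, which gives examples with uniformly bounded derivatives of all orders; see also \cite{Coo}. These fields solve the Euler equation only with an external force.

\medskip
\noindent{\it Randomly forced fluids}. Bedrossian, Blumenthal and Punshon-Smith \cite{BBP} established exponential mixing for the stochastic Navier--Stokes equation, and Cooperman and Rowan \cite{CR} treated degenerate noise. Stirring by vortices has been a standard example of chaotic advection since Aref \cite{Aref}. Shi \cite{Shi} recently proved exponential mixing for two regularized vortices driven by Brownian motions. In these three theorems, noise is supplied to the system at all times.

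\medskip
\noindent{\it Unforced fluids}. Steady Euler flows mix along their streamlines at an algebraic rate, see Crippa, Luc\`a and Schulze \cite{CLS}. For autonomous flows in the plane, the rate $1/t$ cannot be improved \cite{BoMa}; see also \cite{HLZ}. Algebraic phase mixing is likewise the mechanism of inviscid damping near shear flows \cite{BeMa}.

\medskip
\noindent{\it Vortex dipoles}. A traveling pair of opposite vortices on the cylinder is a von K\'arm\'an street. Such solutions, including oblique ones, were constructed in \cite{Gar,CQZZ,JQW}. D\'avila, del Pino, Musso and Parmeshwar \cite{DPMP} constructed global solutions in the plane which separate into two dipoles. Initial data made of infinitely many distant dipoles were used by Chen and Zhang \cite{CZ}, and by del Pino, Musso and Wei \cite{PMW}, to obtain fast growth of the vorticity gradient. We use the device of \cite{CZ} which assigns to each dipole its own amplitude and its own interval of time. For mixing, however, all the dipoles have to act on the same fluid, and each of them has to be controlled forever.

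\medskip
\noindent{\it The question}. To our knowledge, it has remained open whether a smooth solution of the unforced Euler equation with bounded velocity, on any flat two-dimensional domain, can mix a passive scalar faster than algebraically as $t\to+\infty$. We show that it can.

\subsection{Statement of the results}

We fix an integer $m\ge2$, a length $L\ge1$ and a number $\delta>0$, and we let $A=[-L,L]\times\T$. We call $\theta_0$ {\it admissible} if it is Lipschitz, supported in $A$, and
\be\label{admissible}
\sum_{j=0}^{m-1}\theta_0\Big(x_1,x_2+\frac{2\pi j}m\Big)=0.
\ee
In other words, no frequency of $\theta_0$ in $x_2$ is a multiple of $m$. An example is $f(x_1)\sin x_2$. For $\alpha>0$ and $t\ge2$ we let
$$\Omega_\alpha(t)=\{x\in\cC:\ |x_1|<t^\alpha\log^2t\},$$
and $H^{-1}(\Omega)$ denotes the dual of $H^1_0(\Omega)$.

\begin{theorem}[Mixing by a finite energy Euler flow]\label{thm1}
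Let $\alpha=\frac13$. There exist a smooth solution $u$ of \eqref{euler} with
$$\sup_{t\ge0}\|u(t)\|_{H^j(\cC)}<+\infty\quad\mbox{for every}\ j\ge0,$$
and constants $c,C>0$ and $t_0\ge2$, such that the following holds.
\begin{enumerate}
\item {\em Mixing}: for every admissible $\theta_0$, the solution of \eqref{scalar} satisfies
\be\label{mixing}
\|\theta(t)\|_{H^{-1}(\Omega_\alpha(t))}\le e^{-ct^\alpha}\|\theta_0\|_{W^{1,\infty}},\qquad t\ge t_0.
\ee
\item {\em Confinement}: there is a set $E\subset A$ of area at most $\delta$ such that every particle trajectory $X(t)$ starting in $A\setminus E$ satisfies
\be\label{confinement}
|X_1(t)|\le Ct^\alpha\log t,\qquad t\ge t_0.
\ee
\end{enumerate}
\end{theorem}

The exponent improves if the energy is allowed to be infinite.

\begin{theorem}[Mixing by a bounded Euler flow]\label{thm2}
Let $\frac13<\alpha<\frac12$. There exists a smooth solution $u$ of \eqref{euler}, bounded on $[0,+\infty)\times\cC$ together with all its derivatives, such that $u(t,x)\to0$ as $|x_1|\to+\infty$ for every $t$, and such that both conclusions of Theorem \ref{thm1} hold with this $\alpha$.
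\end{theorem}

\subsection{Comments on the results}

\noindent 1. {\it The role of the confinement}. By \eqref{confinement}, the decay \eqref{mixing} is not due to the scalar leaving the region of observation. Let $\chi_t$ be a cutoff function supported in $\Omega_\alpha(t)$, equal to one at distance at least one from its complement, with derivatives bounded uniformly in $t$. For large $t$,
$$\|\chi_t\theta(t)\|_{L^2}^2\ge\|\theta_0\|_{L^2}^2-\delta\|\theta_0\|_{L^\infty}^2.$$
If the right-hand side is positive, interpolation with \eqref{mixing} gives
$$\|\theta(t)\|_{H^s}\gtrsim e^{cst^\alpha}\quad\mbox{for every}\ s>0\ \mbox{and all large}\ t.$$
For smooth $\theta_0$, the triple $(u_1,u_2,\theta)$ given by Theorem \ref{thm1} is thus a global smooth finite energy solution of the three-dimensional Euler equation on $\R\times\T^2$ whose enstrophy is at least $\exp(ct^{1/3})$ for large $t$.

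\medskip
\noindent 2. {\it The two restrictions}. Our velocity has period $2\pi/m$ in $x_2$. We expect the part of a scalar which has the same period to spread diffusively along the cylinder, and hence to decay only algebraically. Condition \eqref{admissible} removes this part. The set $E$ and the region $\Omega_\alpha(t)$ account for the small amount of fluid which the dipoles may capture and carry away.

\medskip
\noindent 3. {\it Randomness}. The solution is deterministic, and it does not depend on the admissible scalar. Probability is used only to select its initial datum.

\medskip
\noindent 4. {\it What remains open}. We do not obtain exponential mixing. In order to reach the scale $e^{-n}$, our proof uses about $n$ dipoles separated by gaps larger than $n$, and hence a time larger than $n^2$. The method also needs an unbounded domain, and it says nothing about the torus.

\subsection{Strategy of the proof}

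\step{1} {\it An oblique dipole}. We construct a smooth dipole which travels along a helix. Its vorticity is supported in two small cores. Arnold's quadratic form \cite{Arn} is coercive up to finitely many directions, which are controlled by conservation laws and symmetries. Hence the linearized flow grows at most polynomially.

\step{2} {\it One dipole produces one shear}. The fluid which has been overtaken by the dipole is left with a permanent displacement, the drift of Darwin \cite{Dar}. Up to a translation, this displacement is a periodic shear in the direction of the helix. Its profile is not explicit. It is not piecewise affine, because the stagnation points make it unbounded. The mirror image of the dipole produces a transverse shear, and rotating a dipole around the cylinder changes the phase of its shear.

\step{3} {\it Random shears}. We are led to the model of Pierrehumbert with a singular profile on a noncompact space. The expected energies of the Fourier modes follow a Markov chain on $\Z^2$. We prove that this chain has a spectral gap by comparing it with the expander graph of Margulis \cite{Mar} and Gabber--Galil \cite{GG}. A related use of a discrete Poincar\'e inequality, for transport noise, appears in \cite{LTZ}.

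\step{4} {\it The train}. The $k$-th dipole has amplitude $k^{-\gamma}$ and follows the previous one at a distance at least of order $k^\mu$. On the cylinder, interactions are exponentially small in this distance, which beats the polynomial growth of Step 1. We solve the equation backwards from a large time, as in the construction of multi-solitons \cite{Martel} and in \cite{DPMP}.

\step{5} {\it Recovering independence}. The errors made during the first passages have a fixed size and depend on all the phases. We show that they depend extremely weakly on the phases of distant dipoles. To estimate the scalar after $n$ passages, we compare the flow with shears only after the first $J\ll n$ passages, and we use only the randomness of the last $n/2$ phases. The two requirements on $J$ are compatible when $\mu^2>1+\gamma$, and the resulting exponent is $\alpha=1/(1+\mu+\gamma)$.

\medskip
Section \ref{secprelim} contains the estimates on the Biot--Savart law and on random shears. The dipole is studied in Section \ref{secdipole}, and trains of dipoles in Section \ref{sectrain}. Both theorems are proved in Section \ref{secproof}.

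\medskip
\noindent{\bf Notations}. We write $e_2=(0,1)$, $\nabla^\perp=(-\pa_2,\pa_1)$ and $\cR(x_1,x_2)=(x_1,-x_2)$. The disk of radius $r$ centered at $0$ is $B_r$, and $(\cdot,\cdot)$ is the scalar product of $L^2$. The flow of $u$ from time $s$ to time $t$ is $X_{s,t}$. The constants $c,C>0$ may vary between occurrences, and $a\lesssim b$ means $a\le Cb$.

\section{Preliminaries}\label{secprelim}

\subsection{The Biot--Savart law on the cylinder}

The Green function of $\Delta$ on $\cC$ and the Biot--Savart kernel are
$$\cG(x)=\frac1{4\pi}\log(\cosh x_1-\cos x_2),\qquad K=\nabla^\perp\cG.$$
The kernel $K$ is odd, and $K_1-iK_2=\frac1{4\pi i}\coth\frac{x_1+ix_2}2$. We use the classical fact that a datum in $C_c^\infty(\cC)$ with zero integral generates a unique smooth solution of
\be\label{vorticity}
\pa_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,
\ee
for all $t\in\R$, which depends continuously on the datum. Its velocity solves \eqref{euler}.

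\begin{lemma}[Far field]\label{lemfar}
Let $f$ be supported in a fixed bounded strip $\mathcal K\subset\cC$, and let $j\ge0$. Then $\|K*f\|_{H^{j+1}(\mathcal K)}\lesssim\|f\|_{H^j}$. If $\int f=0$, then $\cG*f$ tends to constants as $x_1\to\pm\infty$, and
$$|\nabla^jK*f(x)|\lesssim e^{-|x_1|}\|f\|_{H^{j+1}},\qquad x\in\cC.$$
If $\dist(x,\mathcal K)\ge1$, the last norm can be replaced by $\|f\|_{L^2}$.
\end{lemma}

\begin{proof}
On bounded sets, this is elliptic regularity and the Sobolev embedding. For $|x_1|\ge1$, the function $\cG-\frac1{4\pi}(|x_1|-\log2)$ and its derivatives are $O(e^{-|x_1|})$. When $\int f=0$, the convolution $|x_1|*f$ is constant on each side of $\mathcal K$.
\end{proof}

\subsection{Alternating shears with random phases}

Let $\Sigma\subset\T$ be finite, and let $g$ be a smooth real function on $\T\setminus\Sigma$ such that $g''\not\equiv0$. Let $\kappa\ne0$ and $c_*\in\R$. Let $(\lambda_k)$ be independent and uniformly distributed on $\T$. On the plane with coordinates $(y_+,y_-)$ we define, almost everywhere,
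\be\label{shears}
S_k(y_+,y_-)=\big(y_++c_*,\ y_--c_*-2\kappa g(y_+-\lambda_k)\big)\quad\mbox{for}\ k\ \mbox{even}.
\ee
For $k$ odd we use the same formula with the two coordinates exchanged. For $\zeta\in\R^2$, let $e_\zeta=e^{i(\zeta_+y_++\zeta_-y_-)}$, and let $H_\zeta=e_\zeta L^2(\T^2)$ be the Hilbert space with orthonormal basis $(e_{\zeta+j})_{j\in\Z^2}$. Composition with $S_k$ is a unitary operator on $H_\zeta$.

\begin{proposition}[Mixing by random shears]\label{propshear}
There exist $c,C>0$ such that, if $\zeta_+-\zeta_-\in\frac1m\Z\setminus\Z$, if $n'<n$, and if $\cF$ is a deterministic bounded linear form on $H_\zeta$, then
$$\E\big|\cF(e_\zeta\circ S_n\circ\dots\circ S_{n'+1})\big|\le Ce^{-c(n-n')}\|\cF\|.$$
\end{proposition}

\begin{proof}
\step{1} A Markov chain on $\Z^2$. Write
$$e_\zeta\circ S_n\circ\dots\circ S_{n'+1}=\sum_{j\in\Z^2}A_je_{\zeta+j}.$$
Conjugation by a translation $v\in\R^2$ only shifts the phases. Hence $(A_je^{ij\cdot v})_j$ has the same law as $(A_j)_j$, and $\E A_j\overline{A_{j'}}=0$ for $j\ne j'$. It follows that
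\be\label{secondmoment}
\E\Big|\cF\Big(\sum_jA_je_{\zeta+j}\Big)\Big|^2\le\|\cF\|^2\sup_j\E|A_j|^2.
\ee
For $\nu\in\R$ and $l\in\Z$, let $\pi_\nu(l)$ be the squared modulus of the $l$-th Fourier coefficient of $e^{i\nu g}$. This defines a probability on $\Z$. Let $P_+$ be the operator on $\ell^2(\Z^2)$ which acts on each line $\{j_-=\mathrm{const}\}$ by convolution with $\pi_\nu$, where $\nu=-2\kappa(\zeta_-+j_-)$. We define $P_-$ by exchanging the indices. By \eqref{shears} and Parseval's identity in $\lambda_k$, composing a function independent of $\lambda_k$ with $S_k$ transforms the sequence of its expected squared coefficients by $P_+$ if $k$ is even, and by $P_-$ if $k$ is odd. By \eqref{secondmoment}, it suffices to prove that
\be\label{gap}
\|P_-P_+\|\le\varrho,\qquad\|P_+P_-\|\le\varrho,
\ee
with $\varrho<1$ independent of $\zeta$. Translating the lattice, we may assume that $|\zeta_\pm|\le\frac12$. By symmetry, we may also assume that $|\zeta_-|\ge\frac1{2m}$.

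\step{2} The multiplier. The symbol of the convolution with $\pi_\nu$ is
$$\widehat\pi_\nu(z)=\frac1{2\pi}\int_\T e^{i\nu g_z(y)}dy,\qquad g_z(y)=g(y+z)-g(y).$$
Let $\cP$ be the group of all $z\in\T$ such that $g_z'=0$ almost everywhere. Since $g''\not\equiv0$, it is discrete, and hence it has a finite order $n_*$. We let $d(z)=\dist(z,\cP)$ and claim that
\be\label{multiplier}
1-|\widehat\pi_\nu(z)|^2\gtrsim\min\{1,\nu^2d(z)^2\}.
\ee
By compactness, it is enough to consider $z$ close to a given $z_0$. There is an interval $I$ on which $g_z$ is smooth and $c\,d(z)\le|g_z'|\le C\,d(z)$ for all such $z$. Indeed, if $z_0\notin\cP$, we take $I$ near a point $y$ with $y,y+z_0\notin\Sigma$ and $g_{z_0}'(y)\ne0$. If $z_0\in\cP$, we take it near such a point with $g''(y+z_0)\ne0$ instead, and we write $g_z'(y)=g'(y+z)-g'(y+z_0)$. Now
$$1-|\widehat\pi_\nu(z)|^2\ge\frac1{4\pi^2}\iint_{I\times I}\big(1-\cos\nu(g_z(y)-g_z(y'))\big)dydy'.$$
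After the change of variables $s=g_z(y)/d(z)$, the right-hand side is at least a multiple of $\int_0^c\int_0^c(1-\cos\nu d(z)(s-s'))dsds'$. This gives \eqref{multiplier}.

\step{3} The spectral gap. Let $\cE_\pm(f)=\|f\|^2-\|P_\pm f\|^2$. For $l\in\Z$ we have $|1-e^{in_*lz}|\le\min\{2,n_*|l|d(z)\}$. We apply \eqref{multiplier} and Plancherel's identity on each line, with $l=\pm3j_-$. This is legitimate because $|j_-|\le2|\zeta_-+j_-|$. On the line $j_-=0$ we may also take $l=1$. We obtain
\be\label{dirichlet}
|f(0)-f(n_*,0)|^2+\sum_{j,\pm}|f(j)-f(j_+\pm3n_*j_-,j_-)|^2\lesssim\cE_+(f).
\ee
The same bound holds for the sum with the indices exchanged and $\cE_-$ on the right.

To each $j\ne0$ we assign two children. They are $(j_+\pm3n_*j_-,j_-)$ if $|j_+|\le|j_-|$, and $(j_+,j_-\pm3n_*j_+)$ otherwise. In a child, the coordinate which was modified is strictly the larger one in modulus. Two different parents of the same child would therefore share one coordinate $a\neq0$, and their other coordinates would lie in $[-|a|,|a|]$ and differ by $6n_*|a|$, which is impossible. Thus all the children are distinct and nonzero. If $\|f\|_*$ is the norm of $\ell^2(\Z^2\setminus\{0\})$, the triangle inequality over all pairs of a parent and a child gives
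$$\sqrt2\,\|f\|_*\le\|f\|_*+C\big(\cE_+(f)+\cE_-(f)\big)^{1/2}.$$
With the first term of \eqref{dirichlet}, this yields $\|f\|^2\le C(\cE_+(f)+\cE_-(f))$. We apply this to $P_+f$. Since $|\widehat\pi_\nu|\le1$, we have $\cE_+(P_+f)\le\cE_+(f)$, and hence
$$\|P_-P_+f\|^2\le\|P_+f\|^2\le C\big(\cE_+(f)+\cE_-(P_+f)\big)=C\big(\|f\|^2-\|P_-P_+f\|^2\big).$$
The other product is treated in the same way, and \eqref{gap} follows.
\end{proof}

\section{An oblique traveling dipole and its drift}\label{secdipole}

We need a traveling wave which is smooth, whose linearized flow is under control, and whose stagnation points are nondegenerate. We construct it directly.

\subsection{A radial vortex}

As in \cite{CZ}, we obtain a smooth profile by rounding off the function $s_+=\max\{s,0\}$. For small $\sigma>0$, let $F\in C^\infty(\R)$ vanish on $(-\infty,0]$, be constant on $[1-\sigma,+\infty)$, and satisfy $0\le F'\le1$ and $|F(s)-s_+|\le3\sigma$ for $s\le1$. Let $\phi_0(r)$ be the radial solution of
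$$-\Delta\phi_0=F(\phi_0)\quad\mbox{in}\ \R^2,\qquad\phi_0(0)=1.$$
Then $\phi_0''(0)<0$, and $\phi_0'(r)<0$ for $r>0$. As $\sigma\to0$, $\phi_0$ converges locally uniformly to the solution for $F(s)=s_+$. The latter equals the Bessel function $J_0$ up to its first zero $j_{0,1}\approx2.40$, and is negative afterwards. We fix $\sigma$ such that $\phi_0(3)<0$, and we let
$$Q_0=F(\phi_0),\qquad q_0=F'(\phi_0),\qquad\Gamma=\int Q_0,\qquad\cN f=-\frac1{2\pi}\log|\cdot|*f.$$
Thus $\supp Q_0\subset B_3$ and $\supp q_0\subset B_3\setminus\{0\}$. The next lemma is a coercivity property of Arnold's form; see \cite{GS} for a general study of this form at radial vortices.

\begin{lemma}[Coercivity for one vortex]\label{lemradial}
There is $c>0$ such that, if $v\in L^2(B_4)$ and $w=q_0^{1/2}v$ satisfies $\int w=0$ and $\int zw\,dz=0$, then $\|v\|_{L^2}^2-(w,\cN w)\ge c\|v\|_{L^2}^2$.
\end{lemma}

\begin{proof}
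The operator $q_0^{1/2}\cN q_0^{1/2}$ is compact, so it suffices to prove strict positivity for $v\ne0$. We may consider one angular mode at a time. Let $f=\cN w$, so that $(w,\cN w)=\|\nabla f\|_{L^2(\R^2)}^2$.

The first positive radial Neumann eigenvalue of $B_3$ is $(j_{1,1}/3)^2$, where $j_{1,1}\approx3.83$ is the first positive zero of $J_1$. If $v$ is radial and $\bar f$ is the mean of $f$ on $B_3$, then
$$\|\nabla f\|_{L^2}^2=(w,f-\bar f)\le\frac3{j_{1,1}}\|v\|_{L^2}\|\nabla f\|_{L^2},$$
which gives the claim.

For the other modes, note that $-\phi_0'$ is a positive solution of $-a''-a'/r+a/r^2=q_0a$. Hence, for every smooth $a(r)$ which is $O(r)$ at zero and $O(1/r)$ at infinity,
$$\int_0^\infty\Big(a'^2+\frac{a^2}{r^2}-q_0a^2\Big)rdr=\int_0^\infty\phi_0'^2\Big[\Big(\frac a{\phi_0'}\Big)'\Big]^2rdr.$$
Therefore $\int q_0f^2\le\|\nabla f\|_{L^2}^2$, with equality only if $f=\beta\cdot\nabla\phi_0$ for some $\beta\in\R^2$. Since $\|\nabla f\|_{L^2}^2=(v,q_0^{1/2}f)$, we get $\|\nabla f\|_{L^2}\le\|v\|_{L^2}$. In the case of equality, $w=\beta\cdot\nabla Q_0$ and $0=\int zw=-\Gamma\beta$. Then $f=0$, and so $v=0$.
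\end{proof}

\subsection{The traveling dipole}

In the next statement, $x$ is used as a planar coordinate on each of two small disks.

\begin{proposition}[An oblique dipole]\label{propdipole}
There exist $V=(1,\kappa)$ with $\kappa\ne0$, and $Q\in C_c^\infty(\cC)$, supported in two disjoint disks on which it has opposite nonzero integrals, with the following properties. Let $\psi=\cG*Q$, $U=K*Q$, $y(x)=x_2-\kappa x_1$, and
$$\Psi=\psi+y:\cC\to\T,\qquad W=U-V=\nabla^\perp\Psi.$$
\begin{enumerate}
\item {\em Traveling wave}: $\nabla Q=-q\nabla\Psi$, where $q\ge0$ is smooth and $W\cdot\nabla q=0$. In particular, $Q(x-tV)$ solves \eqref{vorticity}.
\item {\em Streamlines}: the zeros of $W$ form a nonempty finite set, and they are nondegenerate. The support of $q$ lies in the interior of $D=D_+\cup D_-$, where $D_\pm$ are closed annuli, one in each disk, foliated by closed streamlines on which $W\ne0$.
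\item {\em Coercivity}: for $v\in L^2(D)$, let $w=q^{1/2}v$ and $\cA(v)=\|v\|_{L^2}^2+(w,\cG*w)$. If $\int_{D_\pm}w=0$ and $\int_{D_\pm}xw=0$ for both signs, then $\cA(v)\ge c\|v\|_{L^2}^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{1} Construction. We identify points with complex numbers, and we choose $b$ such that $\coth b=1+i$. For small $\eps>0$ we look for
$$Q(x)=\eps^{-2}\Big[Q_\eps\Big(\frac{x-b}\eps\Big)-Q_\eps\Big(\frac{-x-b}\eps\Big)\Big],\qquad\supp Q_\eps\subset B_3.$$
Up to an additive constant, $-\psi(b+\eps z)=(\cN+\cN_\eps)Q_\eps(z)$ on $B_4$, where $\cN_\eps$ is an integral operator whose kernel is $O(\eps)$ in every $C^j(B_4\times B_4)$. We solve
$$Q_\eps=F(\phi_\eps),\quad\phi_\eps=(\cN+\cN_\eps)Q_\eps+l_\eps,\quad\int Q_\eps=\Gamma,\quad\int zQ_\eps=0,$$
for $Q_\eps\in C(\overline{B_3})$ and an affine function $l_\eps$. For $\eps=0$, $Q_0$ is a solution, with $l_0$ constant. The linearization there is
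$$(w,l)\mapsto\Big(w-q_0(\cN w+l),\ \int w,\ \int zw\Big),$$
which is Fredholm of index zero. If $(w,l)$ is in its kernel, then $v=q_0^{1/2}(\cN w+l)$ satisfies $w=q_0^{1/2}v$ and $\|v\|_{L^2}^2=(w,\cN w)$. Lemma \ref{lemradial} gives $v=w=0$, and then $l=0$.

The implicit function theorem provides a solution with $Q_\eps\to Q_0$ uniformly. Then $\phi_\eps<0$ near $\pa B_3$, so that $Q_\eps$ has compact support in $B_3$. By elliptic regularity, $\phi_\eps\to\phi_0$ in every $C^j(B_4)$. Let $V=\eps^{-1}\nabla^\perp l_\eps$. Near $b$, a stream function of $U-V$ is $-\phi_\eps((x-b)/\eps)$, and $Q$ is a function of it. The same is true near $-b$, since $Q$ and $\psi$ are odd. This gives (1), with
$$q=\eps^{-2}F'\big(\phi_\eps((\pm x-b)/\eps)\big)\quad\mbox{near}\ \pm b,$$
except for the normalization of $V$. We let $D_\pm=\pm\big(b+\eps\{\phi_0(\frac72)\le\phi_\eps\le1-\frac\sigma2\}\big)$.

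\step{2} Speed and stagnation points. We multiply $(U-V)\cdot\nabla Q=0$ by $x$ and integrate near $b$. The self-interaction vanishes because $K$ is odd. Hence, as $\eps\to0$,
$$V\to-\Gamma K(2b)=-\frac\Gamma{4\pi}(1,1).$$
In each disk $|x\mp b|\le4\eps$, the field $W$ has exactly one zero, which is nondegenerate, because $\phi_\eps\to\phi_0$. For $4\eps\le|x\mp b|\le r_0$, the nearby core induces an angular velocity component of size at least $c/|x\mp b|-C$, since $Q_\eps\ge0$, and the other terms are bounded. So there is no zero in this region if $r_0$ is small. On the rest of $\cC$, the function $W_1-iW_2$ converges, uniformly with its first derivatives, to
$$\frac\Gamma{4\pi i}\Big(\frac{2\sinh b}{\cosh x-\cosh b}+\coth b\Big).$$
This holomorphic function has a nonzero limit at both ends. It vanishes exactly when $\cosh x=(2-\cosh^2b)/\cosh b$. This value differs from $\pm1$, because $\cosh^2b=2i/(2i-1)$ is not real. There are thus two simple zeros, and (2) follows for small $\eps$.

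\step{3} Coercivity. Let $w=q^{1/2}v$ have zero integral on $D_+$ and on $D_-$. In terms of the functions $v_\pm(z)=\eps v(\pm(b+\eps z))$, the form $\cA$ is the sum of two copies of the form of Lemma \ref{lemradial}, with $q_0$ replaced by $F'(\phi_\eps)$, up to an error $O(\eps)\|v\|_{L^2}^2$. The constraints say that $v_\pm$ is orthogonal to the products of $F'(\phi_\eps)^{1/2}$ with $1$, $z_1$ and $z_2$. Since $F'(\phi_\eps)^{1/2}\to q_0^{1/2}$ uniformly, (3) holds for small $\eps$.

We fix such an $\eps$ and divide $Q$ by $V_1$. This divides $\psi$ and $V$ by $V_1$, and it does not change $q$.
\end{proof}

\subsection{Linear estimates}

Let $\Phi_t$ be the flow of $W$ on $D$. In action-angle coordinates it is a shear, so that its derivatives of each order grow at most polynomially in $t$.

\begin{lemma}[Growth of the linearized flow]\label{lemlinear}
Every solution of
\be\label{linearized}
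\pa_tw+W\cdot\nabla w+(K*w)\cdot\nabla Q=0,\qquad w(0)\in L^2(D),
\ee
satisfies $\|w(t)\|_{L^2}\lesssim(1+|t|)^2\|w(0)\|_{L^2}$ for $t\in\R$.
\end{lemma}

\begin{proof}
\step{1} Reduction. By Proposition \ref{propdipole} (1), the last term of \eqref{linearized} equals $qW\cdot\nabla\cG*w$. Since $q$ is invariant under $\Phi_t$, the function $w=q^{1/2}v$ solves \eqref{linearized} whenever
\be\label{eqv}
\pa_tv+W\cdot\nabla v+q^{1/2}W\cdot\nabla\cG*(q^{1/2}v)=0.
\ee
This equation is a bounded perturbation of a transport equation, and it generates a group on $L^2(D)$. We shall prove that
\be\label{claimv}
\|v(t)\|_{L^2}\lesssim(1+|t|)\|v(0)\|_{L^2}\quad\mbox{if}\ \int_{D_\pm}q^{1/2}v(0)=0.
\ee
This implies the lemma. Indeed, given a solution $w$ of \eqref{linearized}, let $w_1=w(0)\circ\Phi_{-t}$. Then $w-w_1=q^{1/2}v$, where $v(0)=0$ and $v$ solves \eqref{eqv} with the right-hand side $-q^{1/2}W\cdot\nabla\cG*w_1$. This right-hand side satisfies the condition in \eqref{claimv}, and its norm is at most $C\|w(0)\|_{L^2}$. It remains to apply Duhamel's formula.

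\step{2} Conserved quantities. Let $v$ be as in \eqref{claimv}, $w=q^{1/2}v$ and $f=\cG*w$. The integrals $\int_{D_\pm}w$ remain zero. Next,
$$\frac d{dt}\|v\|_{L^2}^2=-2(w,W\cdot\nabla f),\qquad\frac d{dt}(w,f)=2(w,W\cdot\nabla f)-2(qW\cdot\nabla f,f).$$
The last term vanishes, so that $\cA(v)$ is conserved. Finally, since $K$ is odd,
$$\frac d{dt}\int xw=\int(K*Q-V)w+\int(K*w)Q=0.$$

\step{3} Proof of \eqref{claimv}. Let $v_j=-q^{1/2}\pa_j\Psi$, so that $q^{1/2}v_j=\pa_jQ$. The function $\pa_j\psi-\pa_j\Psi$ is constant. It follows that $v_j$ is a stationary solution of \eqref{eqv}, and that it is $\cA$-orthogonal to every $\tilde v$ with $\int q^{1/2}\tilde v=0$. We decompose
$$v=\sum_{j=1}^2\beta_jv_j+\sum_{j=1}^2\tilde\beta_j\mathbf 1_{D_+}v_j+v^\perp,$$
where $v^\perp$ satisfies the constraints of Proposition \ref{propdipole} (3). Here $\beta$ is a fixed multiple of $\int_{D_-}xw$. The vector $\tilde\beta$ is a fixed multiple of $\int_Dxw$, and hence is constant. Since $\cA(v)$ is conserved and does not depend on $\beta$, coercivity gives $\|v^\perp(t)\|_{L^2}\lesssim\|v(0)\|_{L^2}$. After an integration by parts, $\beta'(t)$ is a bounded linear function of $v(t)$, which vanishes on $v_1$ and $v_2$. Therefore $|\beta'|\lesssim\|v(0)\|_{L^2}$, and \eqref{claimv} follows.
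\end{proof}

\begin{lemma}[Backward estimate]\label{lembackward}
For every $j\ge1$ there are $C_j,M_j>0$ with the following property. Let $0<a\le1$ and $0\le t\le T$, and let $B$ be a smooth divergence free field. Let $w$ be a smooth function on $[t,T]\times\cC$, supported in the interior of $D$, such that
$$\pa_tw+(aW+B)\cdot\nabla w+a(K*w)\cdot\nabla Q=G,\qquad w(T)=0.$$
Then
\be\label{backward}
\|w(t)\|_{H^j}\le C_j\int_t^T(1+s)^{M_j}\Big(\|G\|_{H^j}+\|B\|_{H^{\max\{j,3\}}(D)}\|w\|_{H^j}\Big)ds.
\ee
\end{lemma}

\begin{proof}
Lemma \ref{lemlinear} and Duhamel's formula give
$$\|w(t)\|_{L^2}\lesssim\int_t^T(1+s)^2\big(\|G\|_{L^2}+\|B\|_{L^\infty(D)}\|w\|_{H^1}\big)ds.$$
The function $w(s)\circ\Phi_{as}$ is transported by the pullback of $B$ under $\Phi_{as}$, with the source $(G-a(K*w)\cdot\nabla Q)\circ\Phi_{as}$. We apply to it the usual energy estimate in $H^i$, $1\le i\le j$, which involves the $H^{\max\{i,3\}}$ norm of the transporting field. The changes of variables cost a power of $1+s$, and $K*w$ is one derivative smoother than $w$. Hence
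$$\|w(t)\|_{H^i}\lesssim\int_t^T(1+s)^{C}\Big(\|G\|_{H^i}+\|w\|_{H^{i-1}}+\|B\|_{H^{\max\{i,3\}}(D)}\|w\|_{H^i}\Big)ds.$$
We eliminate $\|w\|_{H^{i-1}}$ by induction on $i$, using Fubini's theorem.
\end{proof}

\subsection{The drift}

Let $\psi_\pm$ be the limits of $\psi$ as $x_1\to\pm\infty$, and let $c_*=\psi_+-\psi_-$. Let $\Sigma\subset\T$ be the finite set of all $y$ such that $y+\psi_+$ is a critical value of $\Psi$. We define
$$\ell(y)=\log\frac{10}{\dist(y,\Sigma)}\ge1,\qquad\mbox{so that}\quad|\{\ell>s\}|\lesssim e^{-s}.$$
By Lemma \ref{lemfar} and a contraction argument near $\tau=-\infty$, for every $x$ there is a unique solution of
$$\Theta_x'(\tau)=U(\Theta_x(\tau)-\tau V),\qquad\Theta_x(-\infty)=x.$$
It depends smoothly on $x$, and $|\Theta_x(\tau)-x|\lesssim e^{\tau-x_1}$ for $\tau\le x_1$. It is the path of a particle which rests at $x$ before the dipole arrives.

\begin{lemma}[The drift is a shear]\label{lemdrift}
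If $y(x)\notin\Sigma$, then
\be\label{residence}
\int_\R e^{-|\Theta_{x,1}(\tau)-\tau|}d\tau\lesssim\ell(y(x)),
\ee
and the final position of the particle is
\be\label{defS}
S(x):=\Theta_x(+\infty)=x+g(y(x))V+c_*e_2.
\ee
The function $g$ is smooth on $\T\setminus\Sigma$, and $g''\not\equiv0$.
\end{lemma}

\begin{proof}
The curve $z(\tau)=\Theta_x(\tau)-\tau V$ is a trajectory of $W$ coming from $x_1=+\infty$. It is injective, and it lies in the regular level set $\{\Psi=y(x)+\psi_+\}$. Choose $R_0$ such that $W_1\le-\frac12$ for $|x_1|\ge R_0$. The time spent by $z$ in the strip $\{|x_1|\le R_0\}$ is at most the integral of $1/|\nabla\Psi|$ over the part of the level set which lies in this strip. By the Morse lemma, this integral is at most $C\ell(y(x))$. The trajectory therefore leaves the strip, necessarily to the left, and \eqref{residence} follows.

In particular $\Theta_x$ has a limit, which depends smoothly on $x$. Since $\Theta_{x+sV}(\tau)=\Theta_x(\tau-s)+sV$, the displacement $S(x)-x$ depends only on $y(x)$. We call $g$ its first component. The conservation of $\Psi$ gives $y(S(x))=y(x)+c_*$, which is \eqref{defS}.

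Suppose that $g''\equiv0$. Then $g$ is piecewise affine, and hence bounded. The time needed to cross the strip is $g(y(x))+O(1)$, so it is bounded too. The field $W$ is transverse to the circle $\{x_1=R_0\}$, and the trajectories considered above pass through all but finitely many of its points. By continuity, every trajectory through this circle crosses the strip in bounded time. The flow of $W$ then defines a proper local diffeomorphism from $\R\times\{x_1=R_0\}$ to $\cC$. It is onto, which is impossible because $W$ has zeros.
\end{proof}

\section{Trains of dipoles}\label{sectrain}

\subsection{Construction of finite trains}

We fix two exponents such that
\be\label{exponents}
0<\gamma\le1,\qquad\mu>1,\qquad\mu^2>1+\gamma,\qquad\mbox{and we let}\quad\alpha=\frac1{1+\mu+\gamma}.
\ee
Let $\Lambda\ge1$ be a large parameter. In this section, the constants do not depend on $\Lambda$. The amplitude and the position of the $k$-th dipole are
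$$a_k=k^{-\gamma},\qquad\xi_k(t)=a_kt-\Lambda k^{1+\mu}.$$
For $j<k$, the difference $\xi_j-\xi_k$ is positive and increasing on $[0,+\infty)$. Since $a_k-a_{k+1}\ge\gamma/(4k^2)$ and $k^{1+\mu}-(k-1)^{1+\mu}\ge k^\mu$, we have
\be\label{separation}
|\xi_j(t)-\xi_k(t)|\ge\rho_k(t)+|j-k|-1\quad\mbox{for}\ j\ne k,\qquad\rho_k(t):=\Lambda k^\mu+\frac{\gamma t}{4k^2}.
\ee
The inequality of arithmetic and geometric means gives $\rho_k(t)\gtrsim\Lambda^{2/3}(1+t)^{1/3}$. Hence, for every $M$,
\be\label{smallintegral}
\sup_k\int_0^\infty(1+s)^Me^{-\rho_k(s)/2}ds\quad\mbox{is finite, and tends to $0$ as}\ \Lambda\to+\infty.
\ee

Let $s_0=0$, and define $s_k$ for $k\ge1$ by $\xi_k(s_k)+\xi_{k+1}(s_k)=0$. Then $s_k$ is comparable to $\Lambda k^{1/\alpha}$. The $k$-th dipole crosses the origin during $I_k=[s_{k-1},s_k]$. More precisely, with $h_k=\frac12\Lambda k^\mu$,
\be\label{quiet}
\xi_k(s_{k-1})\le-h_k,\qquad\xi_k(s_k)\ge h_k,\qquad|\xi_j|\ge h_k\ \mbox{on}\ I_k\ \mbox{for}\ j\ne k.
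\ee

Given $N\ge1$ and phases $\lambda\in\T^N$, we introduce the isometries
$$\Pi_kz=\cR^k(z+\lambda_ke_2),\qquad T_k(t)z=\Pi_k(z+\xi_k(t)V).$$
The function $(-1)^ka_kQ\circ T_k(t)^{-1}$ is an exact solution of \eqref{vorticity}, with velocity $U_k=a_k\cR^kU\circ T_k^{-1}$. We call {\it the train with phases $\lambda$} the solution of \eqref{vorticity} which equals the sum of these $N$ functions at time $s_N$.

\begin{proposition}[Estimates on trains]\label{proptrain}
For $\Lambda$ large, the velocity $u$ of the train satisfies the following on $[0,s_N]\times\cC$, with constants independent of $N$ and $\lambda$.
\begin{enumerate}
\item {\em Uniform bounds}: for all $i,j\ge0$,
\be\label{uniform}
|\pa_t^i\nabla^ju|\le C_{i,j}\sum_ka_ke^{-|x_1-\xi_k|}.
\ee
\item {\em Approximation}: for $k\le N$,
\be\label{approx}
|u-U_k|\lesssim e^{-\rho_k/2}+\sum_{j\ne k}e^{-|x_1-\xi_j|}.
\ee
\item {\em Locality}: if $u'$ is the velocity of the train with phases $\lambda'\in\T^N$, and if $\lambda_k'=\lambda_k$ for $k\le n$, then
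\be\label{locality}
|u-u'|\lesssim e^{-(x_1-\xi_{n+1})/2}.
\ee
\end{enumerate}
\end{proposition}

\begin{proof}
We split $\omega=\sum\omega_k$, where $\omega_k$ is transported by $u$ and equals the $k$-th dipole at time $s_N$. We define $w_k$ and $f_k$ by
$$\omega_k=(-1)^ka_k(Q+w_k)\circ T_k^{-1},\qquad f_k=\cR^k\sum_{j\ne k}(K*\omega_j)\circ T_k.$$
Then $\int w_k=0$, $w_k(s_N)=0$, and, with $B_k=a_kK*w_k+f_k$,
\be\label{eqwk}
\pa_tw_k+(a_kW+B_k)\cdot\nabla w_k+a_k(K*w_k)\cdot\nabla Q=-f_k\cdot\nabla Q.
\ee
Below, $o(1)$ refers to $\Lambda\to+\infty$ and is uniform in $k$, $N$ and $\lambda$.

\step{1} Bootstrap. Assume that, on some interval $[t_1,s_N]$ and for all $k$, the function $w_k$ is supported in the interior of $D$ and
\be\label{bootstrap}
\|w_k(t)\|_{H^3}\le e^{-\rho_k(t)/2}.
\ee
Lemma \ref{lemfar} and \eqref{separation} give $\|f_k\|_{C^j(D)}\le C_je^{-\rho_k}$ for every $j$, and $\|B_k\|_{H^3(D)}\lesssim e^{-\rho_k/2}$. Since $\rho_k$ is increasing, \eqref{backward} and \eqref{smallintegral} yield
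$$\|w_k(t)\|_{H^3}\lesssim\int_t^{s_N}(1+s)^{M_3}e^{-\rho_k(s)}ds\le o(1)e^{-\rho_k(t)/2}.$$

We turn to the support. The function $Q+w_k$ is transported by $a_kW+B_k$. Along any arc of trajectory contained in $D$, the variation of $\Psi$ is at most $C\int\|B_k\|_{L^\infty(D)}=o(1)$. Hence a trajectory which visits the complement of $D$, or a fixed thin collar of $\pa D$, never meets $\supp q$. The function $Q$ is constant along such a trajectory, so that $w_k$ vanishes on it.

Both assumptions are thus improved. By continuity, they hold on $[0,s_N]$.

\step{2} Higher derivatives. Let $j\ge4$, and assume that $\|w_k\|_{H^{j-1}}\lesssim e^{-\rho_k/2}$. Then $\|B_k\|_{H^j(D)}\lesssim e^{-\rho_k/2}$. By \eqref{backward}, \eqref{smallintegral} and Gronwall's lemma, $\|w_k\|_{H^j}\lesssim e^{-\rho_k/2}$, with no further condition on $\Lambda$. Lemma \ref{lemfar} now gives \eqref{approx}, and \eqref{uniform} for $i=0$. The time derivatives are estimated by induction, from $\pa_t\omega_k=-u\cdot\nabla\omega_k$ and $\pa_t^iu=\sum_kK*\pa_t^i\omega_k$, since $\pa_t^i\omega_k$ has zero integral.

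\step{3} Locality. For $k\le n$, the maps $T_k$ are the same for both trains. The difference $d_k=w_k-w_k'$ vanishes at time $s_N$, and it solves the equation of Lemma \ref{lembackward} with $a=a_k$, $B=B_k$ and
$$G=-(f_k-f_k')\cdot\nabla(Q+w_k')-a_k(K*d_k)\cdot\nabla w_k'.$$
Let $\varpi_k=e^{-(\xi_k-\xi_{n+1})/2}$, which decreases in time. Let $H$ be the supremum of $\|d_k\|_{H^1}/\varpi_k$ over $k\le n$ and $t\in[0,s_N]$. Since $\varpi_j\le e^{|\xi_j-\xi_k|/2}\varpi_k$, Lemma \ref{lemfar} and \eqref{separation} give
$$\|f_k-f_k'\|_{C^1(D)}\lesssim H\sum_{j\le n,\,j\ne k}e^{-|\xi_j-\xi_k|}\varpi_j+\varpi_k^2\lesssim(H+1)e^{-\rho_k/2}\varpi_k.$$
By \eqref{bootstrap}, the same bound holds for $\|G\|_{H^1}+\|B_k\|_{H^3(D)}\|d_k\|_{H^1}$. Then \eqref{backward} and \eqref{smallintegral} give $H\le o(1)(H+1)$, so that $H\le1$. Finally,
$$|u-u'|\lesssim\sum_{k\le n}e^{-|x_1-\xi_k|}\varpi_k+\sum_{k>n}e^{-|x_1-\xi_k|}\lesssim e^{-(x_1-\xi_{n+1})/2}.\qedhere$$
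\end{proof}

\subsection{Particle trajectories}

From now on, we lift the flows and the maps $S$ and $\Pi_k$ to the covering $\cC_m=\R\times(\R/2\pi m\Z)$, and we let $A_m=\{x\in\cC_m:|x_1|\le mL\}$. We set
$$S_k=\Pi_kS\Pi_k^{-1},\qquad\ell_k(x)=\ell\big(y(\cR^kx)-\lambda_k\big).$$
Since $\kappa\neq0$, the functions $y_+=y$ and $y_-=y\circ\cR$ are linear coordinates on the plane. By \eqref{defS}, in these coordinates $S_k$ is exactly the map \eqref{shears}. We also introduce the trajectory
$$\Theta_{k,x}(t)=\Pi_k\Theta_{\Pi_k^{-1}x}(\xi_k(t))$$
of the field $U_k$. By \eqref{residence}, for a large constant $C_0\ge1$,
\be\label{displacement}
|\Theta_{k,x}(t)-x|\le C_0\ell_k(x),\qquad|S_k(x)-x|\le C_0\ell_k(x).
\ee

\begin{lemma}[Passage of one dipole]\label{lempassage}
The following holds if $C_0$ is large enough. Let $k\le N$, and let $x,x'$ satisfy
$$|x_1|\le\frac{h_k}4,\qquad\eta:=e^{C_0\ell_k(x)}\big(|x-x'|+e^{-h_k/4}\big)\le1.$$
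Then $|X_{s_{k-1},t}(x')-\Theta_{k,x}(t)|\le\eta$ for $t\in I_k$, and $|X_{s_{k-1},s_k}(x')-S_k(x)|\le\eta$.
\end{lemma}

\begin{proof}
The assumption implies $C_0\ell_k(x)\le h_k/4$, so that $\Theta_{k,x}$ stays in $\{|x_1|\le h_k/2\}$. By \eqref{quiet} and the decay of $U$,
$$|\Theta_{k,x}(s_{k-1})-x|+|\Theta_{k,x}(s_k)-S_k(x)|\lesssim e^{-h_k/2}.$$
Within distance one of this curve, \eqref{approx} and \eqref{quiet} give $|u-U_k|\lesssim e^{-h_k/2}$ on $I_k$. Since $s_k\lesssim h_k^3$, the time integral of this error is $O(e^{-h_k/4})$. By \eqref{residence}, the time integral of the Lipschitz constant of $U_k$ in the same neighborhood is $O(\ell_k(x))$. By Gronwall's lemma, the distance between the two trajectories is at most $Ce^{C\ell_k(x)}(|x-x'|+e^{-h_k/4})$, as long as it does not exceed one. Since $\ell_k\ge1$, this is less than $\eta/2$ for large $C_0$, and the lemma follows.
\end{proof}

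\begin{lemma}[Horizontal displacement]\label{lemhorizontal}
There is $C_1>0$, depending on $m$, $L$ and $\delta$, such that the following holds for $\Lambda$ large and for every train.
\begin{enumerate}
\item If $n\le N$, $0\le t\le t'\le s_n$ and $x_1\ge-mL$, then $X_{t,t'}(x)_1\ge x_1-C_1n$.
\item Outside a subset of $A_m$ of area at most $\delta$, every $x\in A_m$ satisfies
$$|X_{0,t}(x)_1|\le C_1n\log(n+1)\quad\mbox{for all}\ n\le N\ \mbox{and}\ t\le s_n.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (1). By \eqref{uniform}, the first coordinate of the particle is bounded from below by the solution of
$$\underline x'=-C_{0,0}\sum_ka_ke^{-|\underline x-\xi_k|},\qquad\underline x(t)=x_1.$$
Since $(\xi_k-\underline x)'\ge a_k$, the integral of $a_ke^{-|\underline x-\xi_k|}$ over $[t,t']$ is at most $\min\{2,e^{\xi_k(t')-\underline x(t')}\}$. As long as $\underline x\ge-h_n$, the sum of these bounds is at most $2n+2$, by \eqref{separation} and \eqref{quiet}. Thus $\underline x\ge x_1-4C_{0,0}n$. For $\Lambda$ large this is greater than $-h_n$, which closes the argument.

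Proof of (2). For a large number $M$, let
$$L_k=M\log(k+1),\qquad r_k=mL+(C_0+1)\sum_{j=1}^kL_j.$$
Let $E_k$ be the preimage under $X_{0,s_{k-1}}$ of the set $\{|x_1|\le r_{k-1},\ \ell_k>L_k\}$. Since the flow preserves area, $|E_k|\lesssim r_{k-1}(k+1)^{-M}$. We fix $M$ such that $\sum|E_k|\le\delta$. Since $\mu>1$, for $\Lambda$ large we have $C_0L_k\le r_k\le h_k/4$ for all $k$. Let $x\in A_m\setminus\bigcup E_k$. We apply Lemma \ref{lempassage}, with both points equal to $X_{0,s_{k-1}}(x)$, together with \eqref{displacement}. By induction, $|X_{0,t}(x)_1|\le r_k$ for $t\le s_k$.
\end{proof}

\section{Mixing: proof of Theorems \ref{thm1} and \ref{thm2}}\label{secproof}

We now fix $\Lambda$ such that the results of Section \ref{sectrain} hold. The constants may depend on $\Lambda$, but never on $N$. In this section, a {\it scalar} is a solution of \eqref{scalar} on $\cC_m$ such that $\supp\theta_0\subset A_m$, $\|\theta_0\|_{W^{1,\infty}}\le1$, and
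\be\label{cancel}
\sum_{j=0}^{m-1}\theta_0(x+2\pi je_2)=0.
\ee
The flow commutes with the translation by $2\pi e_2$, so that \eqref{cancel} holds for $\theta(t)$ at all times.

By \eqref{exponents}, we can choose $\vartheta$ and $\beta$ such that
$$\frac1\mu<\vartheta<\frac{1+\mu}{1+\mu+\gamma},\qquad1<\beta<\mu\vartheta.$$
For an integer $n$, we let $J=\lfloor n^\vartheta\rfloor$, $n'=\lfloor n/2\rfloor$ and $R=n^\beta$. As $n\to+\infty$,
\be\label{scales}
J=o(n),\qquad n=o(R),\qquad R=o(h_J),\qquad s_J=o(n^{1+\mu}).
\ee

\subsection{Mixing by a finite train}

\begin{proposition}[Choice of the phases]\label{propphases}
There exist $n_0$ and $c>0$ such that, for every $N$, there is a train of $N$ dipoles with the following property. If $n_0\le n<N$ and $t\in[s_n,s_{n+1}]$, then every scalar satisfies
\be\label{finitemixing}
\|\theta(t)\|_{H^{-1}(\{|x_1|<n^\beta/4\})}\le e^{-cn}.
\ee
\end{proposition}

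\begin{proof}
We take the phases independent and uniformly distributed, and we let $n\le N$ be large. In Steps 1--4, $\theta$ is an arbitrary scalar, and $\varphi$ is an arbitrary function supported in $\{|x_1|\le R\}$ with $\|\varphi\|_{W^{1,\infty}}\le1$. We estimate $\int\theta(s_n)\varphi$. At the cost of a factor $2$, we may assume that $\varphi$ also satisfies \eqref{cancel}.

\step{1} Replacing the flow by shears. Let $X=X_{s_J,s_n}$, $Y=S_n\circ\dots\circ S_{J+1}$ and $\cZ=\{|x_1|\le3R\}$. For a fixed point $x$, let
$$x^J=x,\qquad x^k=S_k(x^{k-1}),\qquad Z(x)=\sum_{k=J+1}^n\ell_k(x^{k-1}).$$
Since $x^{k-1}$ depends only on the phases of index less than $k$, the terms of this sum are independent and distributed like $\ell(\lambda_1)$. Hence $\E e^{Z/2}\le C^n$. There is thus $M>0$ such that
\be\label{deviation}
\mathbb P\big(Z(x)>Mn+s\big)\le e^{-n-s/2},\qquad s\ge0.
\ee
By \eqref{displacement}, $|x^k-x|\le C_0Z(x)$.

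Assume that $x\in\cZ$ and $Z(x)\le Mn$. By \eqref{scales}, all the points $x^k$ lie in $\{|x_1|\le h_J/4\}$. By Lemma \ref{lempassage} and induction, the errors $\eta_k=|X_{s_J,s_k}(x)-x^k|$ satisfy
$$\eta_k\le e^{C_0\ell_k(x^{k-1})}\big(\eta_{k-1}+e^{-h_J/4}\big)\le ne^{C_0Mn-h_J/4}\le e^{-n}.$$
On the other hand, if $x\notin\cZ$ and $|Y(x)_1|\le2R$, then $Z(x)>Mn+(|x_1|-3R)/C_0$. By \eqref{deviation}, the random variable
$$\Xi_1=\int_\cZ\min\{1,|X-Y|\}dx+\big|\{x\notin\cZ:\ |Y(x)_1|\le2R\}\big|$$
therefore satisfies $\E\Xi_1\lesssim Re^{-n}$.

Let $0\le\varphi_0\le1$ be a $1$-Lipschitz function, equal to one for $|x_1|\le R$ and to zero for $|x_1|\ge2R$. Since $X$ and $Y$ preserve area,
$$\int_{\cZ^c}|\varphi\circ X|\le\int_{\cZ^c}\varphi_0\circ X=\int_{\cZ^c}\varphi_0\circ Y+\int_\cZ(\varphi_0\circ Y-\varphi_0\circ X)\le\Xi_1.$$
As $\int\theta(s_n)\varphi=\int\theta(s_J)\,\varphi\circ X$, we conclude that
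\be\label{step1}
\Big|\int\theta(s_n)\varphi-\int_\cZ\theta(s_J)\,\varphi\circ Y\Big|\lesssim\Xi_1.
\ee

\step{2} Removing the late phases from the early flow. Let $u'$ be the velocity of the train with phases $(\lambda_1,\dots,\lambda_{n'},0,\dots,0)$. Let $X'$ be its flow, and let $\theta'$ be the scalar with datum $\theta_0$ which it transports. For $t\le s_J$, \eqref{uniform} shows that $\theta'(t)$ is supported in $\{|x_1|\le Cs_J\}$ and that $|\nabla\theta'|\le e^{Cs_J}$. Moreover $\xi_{n'+1}(t)\le s_J-(n/2)^{1+\mu}$. By \eqref{locality} and \eqref{scales}, $|u-u'|\le e^{-cn^{1+\mu}}$ on the support of $\theta'$. The difference $\theta-\theta'$ is transported by $u$ with the source $(u'-u)\cdot\nabla\theta'$. Hence
\be\label{step2}
\|\theta(s_J)-\theta'(s_J)\|_{L^\infty}\le s_Je^{Cs_J-cn^{1+\mu}}\le e^{-n}.
\ee

\step{3} Plane waves. For frequencies $l,l'\in\R\times\frac1m\Z$ with $l_2'\notin\Z$, let
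$$I(l,l')=\int_\cZ\exp\big(il\cdot(X'_{0,s_J})^{-1}(x)\big)\,e^{il'\cdot Y(x)}dx.$$
In the coordinates $y_\pm$, we have $e^{il'\cdot x}=e_\zeta$ with $\zeta_+-\zeta_-=l_2'$. Thus $I(l,l')=\cF(e_\zeta\circ S_n\circ\dots\circ S_{n'+1})$, where
$$\cF(f)=\int_\cZ\exp\big(il\cdot(X'_{0,s_J})^{-1}\big)\ f\circ S_{n'}\circ\dots\circ S_{J+1},\qquad f\in H_\zeta.$$
This form depends only on $\lambda_1,\dots,\lambda_{n'}$. Its norm is $O(R)$, because the shears act unitarily on $H_\zeta$ and $\cZ$ is covered by $O(R)$ period cells. We condition on these phases and apply Proposition \ref{propshear}, whose hypothesis on $g$ is given by Lemma \ref{lemdrift}. We obtain $\E|I(l,l')|\lesssim Re^{-c_1n}$ for some $c_1\in(0,1]$. The same bound then holds for the expectation of
$$\Xi_2=\iint\frac{|I(l,l')|}{(1+|l|)^3(1+|l'|)^3}\,dl\,dl',$$
where we integrate in the first components and sum in the second ones.

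We mollify $\theta_0$ and $\varphi$ at a scale $\eta\in(0,1)$. This preserves \eqref{cancel} and changes them by $O(\eta)$ in $L^\infty$. The Fourier transforms of the mollified functions are $O(R\eta^{-3}(1+|l|)^{-3})$. By Fourier inversion,
\be\label{step3}
\Big|\int_\cZ\theta'(s_J)\,\varphi\circ Y\Big|\lesssim R\eta+R^2\eta^{-6}\Xi_2.
\ee

\step{4} Selection of the phases. The variables $\Xi_1$ and $\Xi_2$ depend neither on $\theta_0$ nor on $\varphi$. The probability that $\Xi_1+\Xi_2>e^{-c_1n/2}$ is $O(n^\beta e^{-c_1n/2})$. For $n_0$ large and independent of $N$, the sum of these bounds over $n\ge n_0$ is less than one. We fix phases for which $\Xi_1+\Xi_2\le e^{-c_1n/2}$ for all $n\in[n_0,N]$. We take $\eta=e^{-c_1n/14}$ and combine \eqref{step1}, \eqref{step2} and \eqref{step3}. For some $c_2\in(0,1)$,
\be\label{discrete}
\Big|\int\theta(s_n)\varphi\Big|\lesssim e^{-c_2n}\|\varphi\|_{W^{1,\infty}}\qquad\mbox{if}\ \supp\varphi\subset\{|x_1|\le R\}.
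\ee

\step{5} Intermediate times. Let $n<N$ and $t\in[s_n,s_{n+1}]$. Let $\varphi$ be supported in $\{|x_1|\le R/2\}$ with $\|\varphi\|_{W^{1,\infty}}\le1$. By Lemma \ref{lemhorizontal} (1) and \eqref{scales}, $\theta(s_n)$ vanishes for $x_1<-2R/3$, and $\varphi\circ X_{s_n,t}$ vanishes for $x_1>2R/3$. Hence
$$\int\theta(t)\varphi=\int\theta(s_n)\tilde\varphi,\qquad\tilde\varphi=\chi\cdot(\varphi\circ X_{s_n,t}),$$
where $\chi$ is a $1$-Lipschitz cutoff function, equal to one for $|x_1|\le2R/3$ and to zero for $|x_1|\ge3R/4$.

Let $\eta=e^{-c_2n/2}$, which is larger than $e^{-h_{n+1}/4}$. If $|x_1|\le R$ and $e^{C_0\ell_{n+1}(x)}\le\eta^{-1/2}$, Lemma \ref{lempassage} gives
$$|X_{s_n,t}(x')-X_{s_n,t}(x)|\le4\eta^{1/2}\qquad\mbox{for}\ |x'-x|\le\eta.$$
The other points of $\{|x_1|\le R\}$ have area $O(R\eta^{1/(2C_0)})$. The mollification of $\tilde\varphi$ at scale $\eta$ is therefore within $O(R\eta^{1/(2C_0)})$ of $\tilde\varphi$ in $L^1$, and its $W^{1,\infty}$ norm is $O(\eta^{-1})$. By \eqref{discrete}, for some $c_3>0$,
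\be\label{continuous}
\Big|\int\theta(t)\varphi\Big|\lesssim R\eta^{1/(2C_0)}+\eta^{-1}e^{-c_2n}\lesssim e^{-c_3n}.
\ee

Finally, let $\varphi$ have norm one in $H^1_0(\{|x_1|<R/4\})$. Its mollification at scale $e^{-c_3n/2}$ is within $O(e^{-c_3n/2})$ of $\varphi$ in $L^2$, and has $W^{1,\infty}$ norm $O(e^{c_3n/2})$. Since $\|\theta(t)\|_{L^2}\lesssim1$, \eqref{continuous} gives \eqref{finitemixing}, after increasing $n_0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

\step{1} The infinite train. Let $u^N$ be the velocity of the train given by Proposition \ref{propphases}. By \eqref{uniform}, a subsequence converges, with all its derivatives, on compact subsets of $[0,+\infty)\times\cC$. The limit $u$ satisfies \eqref{uniform} for all $t\ge0$. In particular, it is bounded with all its derivatives, and it tends to zero as $|x_1|\to+\infty$ because $a_k\to0$. The circulation of $\pa_tu+u\cdot\nabla u$ along every closed curve vanishes, since this is true for $u^N$. Hence $u$ solves \eqref{euler}.

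The flows also converge locally uniformly, and for bounded times the scalars are supported in a fixed compact set. Therefore \eqref{finitemixing} holds for $u$ and for all $n\ge n_0$. The points of $A_m$ which satisfy the conclusion of Lemma \ref{lemhorizontal} (2) for infinitely many $N$ in the subsequence form a set of area at least $|A_m|-\delta$. They satisfy the same conclusion for $u$ and for all $n$.

\step{2} Rescaling. The field $m^{-1}u(t,mx)$ solves \eqref{euler} on $\cC$. The map $x\mapsto mx$ identifies $\cC$ with $\cC_m$, $A$ with $A_m$, and \eqref{admissible} with \eqref{cancel}. If $t\in[s_n,s_{n+1}]$, then $n$ is comparable to $t^\alpha$. Since $\beta>1$, we have $mt^\alpha\log^2t\le n^\beta/4$ for large $t$. This proves \eqref{mixing} and \eqref{confinement}, with $\alpha$ given by \eqref{exponents}.

\step{3} Choice of the exponents. For Theorem \ref{thm1}, we take $\gamma=\frac23$ and $\mu=\frac43$. Then $\mu^2=\frac{16}9>\frac53=1+\gamma$ and $\alpha=\frac13$. By \eqref{uniform} and \eqref{separation},
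$$\sup_{t\ge0}\|u(t)\|_{H^j}^2\le C_j\sum_ka_k^2=C_j\sum_kk^{-4/3}<+\infty.$$
For Theorem \ref{thm2}, we take $\gamma=\frac1{2\alpha}-1\in(0,\frac12)$ and $\mu=1+\gamma$. Then $\mu^2>1+\gamma$ and $1+\mu+\gamma=1/\alpha$. This completes the proof of both theorems.\hfill$\Box$

\end{document}
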